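\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\ve{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\overline H}
\newcommand{\dH}{d_{\overline H}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Ground state asymptotics for singularly perturbed locally periodic
operators: a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subject of this note is the first Dirichlet eigenpair of an elliptic
operator with small diffusion and locally periodic coefficients. We give short
proofs of both main theorems of Piatnitski and Rybalko on this problem, under
the original hypotheses. The first theorem identifies the effective
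Hamilton--Jacobi problem. The second gives, for zero potential, the next term of
the eigenvalue, the selected solution and the local profile of the
eigenfunction. We derive these three conclusions from the maximum principle,
using one explicit Gaussian and one quadratic Lyapunov function.
\end{abstract}

\section{Introduction}

Let $\alpha>0$ be fixed and let $\ve>0$ be a small parameter. In a bounded
domain $\Omega\subset\R^N$ consider the operator
\begin{equation}\label{op}
\cL_\ve u=\ve^2a(x,x/\ve^\alpha):D^2u+\ve\, b(x,x/\ve^\alpha)\cdot\nabla u
+c(x,x/\ve^\alpha)u
\end{equation}
with the Dirichlet boundary condition. Here $a:D^2u=a^{ij}\partial_{ij}u$,
repeated indices are summed, and the coefficients are periodic in their second
argument. We denote by $\lambda_\ve$ the eigenvalue of $\cL_\ve$ with the
largest real part and by $u_\ve$ its positive eigenfunction, $\max u_\ve=1$.
The function $W_\ve=-\ve\log u_\ve$ tends to $+\infty$ at $\partial\Omega$ and
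solves $F_\ve[W_\ve]=\lambda_\ve$, where
\begin{gather*}
F_\ve[\phi]=e^{\phi/\ve}\cL_\ve e^{-\phi/\ve}
=-\ve\, a(x,x/\ve^\alpha):D^2\phi+H(\nabla\phi,x,x/\ve^\alpha),\\
H(p,x,y)=a(x,y)p\cdot p-b(x,y)\cdot p+c(x,y).
\end{gather*}

Piatnitski and Rybalko \cite{PR} proved that the limit of $(\lambda_\ve,W_\ve)$
is governed by the state constraint problem
\begin{equation}\label{eff}
\Hb(\nabla W,x)\le\lambda\quad\text{in }\Omega,\qquad
\Hb(\nabla W,x)\ge\lambda\quad\text{in }\overline\Omega,
\end{equation}
understood in the viscosity sense. This problem may have many solutions $W$. For
$\alpha=1$, $c=0$ and an Aubry set made of hyperbolic points they also found the
limit of $\lambda_\ve/\ve$, the solution selected by $W_\ve$, and the profile of
$u_\ve$ at the scale $\sqrt\ve$. Limit cycles were added in \cite{PRR1}. Without
oscillations the formula for the eigenvalue goes back to Kifer \cite{K}, and
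related selection results are proved in \cite{AIPS} and \cite{ABB}.

Our derivation of \eqref{eff} keeps the outline of \cite{PR}: Harnack's
inequality, a boundary barrier, and the perturbed test functions of Evans
\cite{E1}. The Bernstein and interpolation estimates for the periodic problem
\cite[Section 3]{PR} are replaced by a rescaling, and the adjoint problem is not
used. The boundary barrier is applied directly to the oscillating test
functions, so that one short passage to the limit covers all $\alpha$.

The main simplification concerns the refined asymptotics. In \cite{PR} they rest
on a penalized spectral problem, Aronson's estimates, two blow up limits obtained
from the div--curl lemma, maximal solutions of matrix Riccati equations, and a
uniqueness theorem for decaying ground states in $\R^N$. None of these is needed
here. We write down a Gaussian eigenfunction $g$ of the limit operator and a
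quadratic Lyapunov function $P$. Comparison with $g(1-tP)$ bounds $\lambda_\ve$
from below, and comparison with $ge^{tP}$ bounds it from above. The same $P$
shows that every nonnegative solution of the limit equation is a multiple of
$g$, so no behaviour at infinity has to be verified. Compactness at the scale
$\sqrt\ve$ is needed only for the profile. There we use the Lipschitz estimate
of Avellaneda and Lin \cite{AL} for purely periodic operators, in place of the
H\"older estimate used in \cite{PR}.

The closest earlier argument is in \cite{PRR2}, which treats the Neumann problem
with non-oscillating $C^2$ coefficients. Our upper barrier is the exponential of
a quadratic test function from that paper. The lower bound there still uses a
penalized problem, and the profile is not considered. The idea of working at a
point where $W$ locally agrees with a distance function, and
Lemma~\ref{l:dist}, come from \cite{PR}. The formula for $g$ is standard in
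linear control theory (cf.\ \cite{ABB}, \cite[Lemma B.6]{KS}). The uniqueness
argument is the classical Lyapunov function test for recurrence, and the
correctors of Section~\ref{s:test} are those of two-scale expansions
\cite{BLP}. No statement proved in \cite{PR,PRR1,PRR2} is assumed.

\section{Main results}

Throughout, $\Omega$ is bounded and connected with $C^2$ boundary. The functions
$a^{ij},b^j,c\in C^1(\overline\Omega\times\R^N)$ are $Y$-periodic in $y$, where
$Y=(0,1)^N$, and $a$ is symmetric with $a\ge mI$, $m>0$. The parameter $\ve$ is
always sufficiently small, and constants $C$ do not depend on it.

\begin{thm}\label{t1}
Define $\Hb(p,x)$ as follows.

\smallskip\noindent
(i) For $\alpha>1$, $\Hb(p,x)=\int_YH(p,x,y)\vartheta(y)\,dy$, where $\vartheta$
is the periodic solution of $\partial_{y_i}\partial_{y_j}(a^{ij}(x,y)\vartheta)=0$
with $\int_Y\vartheta\,dy=1$.

\smallskip\noindent
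(ii) For $\alpha=1$, $\Hb(p,x)$ is the first periodic eigenvalue of the operator
\begin{equation}\label{cell}
a(x,y):D_y^2+\bigl(b(x,y)-2a(x,y)p\bigr)\cdot\nabla_y+H(p,x,y).
\end{equation}

\noindent
(iii) For $0<\alpha<1$, $\Hb(p,x)$ is the only constant for which the equation
$H(p+\nabla\theta,x,y)=\Hb(p,x)$ has a periodic viscosity solution $\theta(y)$
(see \cite{E2}).

\smallskip\noindent
Then there is exactly one $\lambda\in\R$ for which \eqref{eff} has a solution in
$C(\overline\Omega)$, and $\lambda_\ve\to\lambda$. Every sequence $\ve\to0$ has
a subsequence along which $W_\ve$ converges locally uniformly in $\Omega$. Every
such limit extends to a Lipschitz solution of \eqref{eff} on $\overline\Omega$.
\end{thm}

The function $\Hb$ is continuous and convex in $p$, and
$\Hb\ge\frac m2|p|^2-C$. These standard properties, and the uniqueness of
$\lambda$, are checked in the Appendix.

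Now let $\alpha=1$ and $c=0$. Put $A_x=a(x,y):D_y^2+b(x,y)\cdot\nabla_y$, and let
$\theta^*(x,\cdot)>0$ be the periodic solution of $A_x^*\theta^*=0$ with integral
one. Then $\Hb(0,x)=0$. Being a simple eigenvalue, $\Hb$ is smooth in $p$, and
the first order perturbation formula gives the effective drift
\[
\overline b(x):=-\nabla_p\Hb(0,x)=\int_Yb(x,y)\theta^*(x,y)\,dy .
\]
Let $\dH(x,x')$ be the supremum of $V(x)-V(x')$ over all viscosity subsolutions
$V\in C(\overline\Omega)$ of $\Hb(\nabla V,x)\le0$ in $\Omega$. It is
nonnegative, since constants are subsolutions. The Aubry set $\cA$ consists of
those $\xi\in\overline\Omega$ for which $\dH(\cdot,\xi)$ solves \eqref{eff} with
$\lambda=0$. The hypothesis of the second theorem is that
\begin{equation}\label{hyp}
\cA\ \text{is a nonempty finite set of hyperbolic zeros of }\overline b,
\text{ all lying in }\Omega.
\end{equation}
In particular $\lambda=0$ in Theorem~\ref{t1}.

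We take the following general facts on convex Hamiltonians from \cite{IM,M}, as
is done in \cite{PR}. The function $\dH$ is Lipschitz, vanishes on the diagonal
and satisfies the triangle inequality. If $\overline L$ is the Legendre transform
of $\Hb$ in $p$, then
\begin{equation}\label{action}
\dH(x,x')=\inf\int_0^T\overline L(\dot\gamma,\gamma)\,d\tau,
\end{equation}
the infimum being over $T>0$ and absolutely continuous curves
$\gamma:[0,T]\to\overline\Omega$ from $x'$ to $x$. Finally, each solution of
\eqref{eff} with $\lambda=0$ satisfies
\begin{equation}\label{repr}
W(x)=\min_{\xi\in\cA}\{W(\xi)+\dH(x,\xi)\}.
\end{equation}

For $\xi\in\cA$ set
\begin{equation}\label{BQ}
B^{ij}=\frac{\partial\overline b^j}{\partial x_i}(\xi),\quad J=B^*,\quad
Q=\frac12D^2_p\Hb(0,\xi),\quad \cM=Q:D^2+Jz\cdot\nabla,
\end{equation}
and let $\sigma(\xi)$ be the sum of the negative real parts of the eigenvalues of
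$-B$. Let $\Pi_s$ and $\Pi_u$ be the spectral projectors of $B$ for the right and
the left half-plane, respectively.

\begin{thm}\label{t2}
Suppose that $\alpha=1$, $c=0$ and \eqref{hyp} holds. Then
\[
\lambda_\ve=\ve\overline\sigma+o(\ve),\qquad
\overline\sigma=\max_{\xi\in\cA}\sigma(\xi).
\]
If this maximum is attained at a single point $\overline\xi$, then in addition:

\smallskip\noindent
(i) $W_\ve$ converges locally uniformly in $\Omega$ to $\dH(\cdot,\overline\xi)$,
the maximal solution of \eqref{eff} that vanishes at $\overline\xi$.

\smallskip\noindent
(ii) $u_\ve(\overline\xi+\sqrt\ve z)/u_\ve(\overline\xi)$ converges locally
uniformly, and weakly in $H^1_{\rm loc}(\R^N)$, to the unique positive solution
$u$ of $\cM u=\overline\sigma u$ in $\R^N$ with $u(0)=1$, where $\cM$ is taken at
$\overline\xi$. The function $u(z)e^{\mu|\Pi_s^*z|^2-\nu|\Pi_u^*z|^2}$ is bounded
for some $\mu>0$ and all $\nu\ge0$.
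\end{thm}

The division by $u_\ve(\overline\xi)$ in (ii) is the normalization under which
this assertion is proved in \cite[Section 7]{PR}. Uniqueness of $u$ is asserted
there among solutions satisfying the growth condition. Here it holds among all
positive solutions.

\section{A priori estimates}

We shall constantly use the following form of the maximum principle. For a $C^2$
function $\psi$,
\begin{equation}\label{touch}
\begin{array}{l}
\cL_\ve\psi\le\lambda_\ve\psi\ \text{ at a local maximum of }\psi/u_\ve,\\[2pt]
\cL_\ve\psi\ge\lambda_\ve\psi\ \text{ at a local minimum of }\psi/u_\ve.
\end{array}
\end{equation}
Indeed, if $k$ is the extreme value, then $\psi-ku_\ve$ has an extremum of the
same kind, equal to zero. Taking $\psi=e^{-\phi/\ve}$ we get
$F_\ve[\phi]\le\lambda_\ve$ at local maxima of $W_\ve-\phi$ and
$F_\ve[\phi]\ge\lambda_\ve$ at local minima.

\begin{lem}\label{l:lambda}
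The eigenvalues satisfy $|\lambda_\ve|\le C$.
\end{lem}

\begin{proof}
The choice $\psi=1$ gives $\lambda_\ve\le\max c$. For the lower bound we use the
test function of \cite[Lemma 1.1]{BNV}. Fix $x_0\in\Omega$ and let
$\rho=1-|x-x_0|^2/\ve^2$. In the ball $\{\rho>0\}$ we have
$\ve^2|\nabla\rho|^2=4(1-\rho)$, hence $\cL_\ve(\rho^2)\ge8m-C\rho$. At a maximum
point of $\rho^2/u_\ve$ in this ball, \eqref{touch} yields
$\lambda_\ve\ge8m\rho^{-2}-C\rho^{-1}\ge-C^2/(32m)$.
\end{proof}

Write $d(x)={\rm dist}(x,\partial\Omega)$ and
$\Omega_s=\{x\in\Omega:\ d(x)\ge s\}$.

\begin{lem}\label{l:bdry}
Let $\phi_\ve\in C^2(\overline\Omega)$ and
$|\nabla\phi_\ve|+\ve|D^2\phi_\ve|\le C$. Then there is $\kappa>0$, independent
of $\ve$, such that all global minimum points of $W_\ve-\phi_\ve$ lie in
$\Omega_{\kappa\ve}$.
\end{lem}

\begin{proof}
For $\kappa\in(0,1]$ put $\tilde\phi=\phi_\ve+(\kappa\ve-d)_+^2/(2\kappa\ve)$. In
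the strip $\{0<d<\kappa\ve\}$ the added term has gradient of length at most one
and Hessian $(\kappa\ve)^{-1}\nabla d\otimes\nabla d+O(1)$. Thus
$F_\ve[\tilde\phi]\le C-m/\kappa<\lambda_\ve$ there if $\kappa$ is small, and
$W_\ve-\tilde\phi$ must attain its minimum in $\Omega_{\kappa\ve}$. The claim
follows because $W_\ve-\phi_\ve$ equals $W_\ve-\tilde\phi$ in
$\Omega_{\kappa\ve}$ and is strictly larger in the strip.
\end{proof}

\begin{lem}\label{l:comp}
Every sequence $\ve\to0$ has a subsequence along which
\begin{equation}\label{conv}
\max_{\Omega_{\kappa\ve}}|W_\ve-W|\to0\qquad\text{for every }\kappa>0,
\end{equation}
where $W$ is Lipschitz on $\overline\Omega$ and $\min W=0$.
\end{lem}

\begin{proof}
For $x\in\Omega_{\kappa\ve}$ the function $y\mapsto u_\ve(x+\ve y)$ is a positive
solution in $\{|y|<\kappa\}$ of a uniformly elliptic equation with bounded
coefficients. By Harnack's inequality \cite[Corollary 9.25]{GT}, the oscillation
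of $W_\ve$ in the ball of radius $\kappa\ve/2$ about $x$ is at most
$C_\kappa\ve$. Since $\Omega$ is connected and of class $C^2$, any
$x,x'\in\Omega_{\kappa\ve}$ are joined in $\Omega_{\kappa\ve}$ by a curve of
length at most $C|x-x'|$. Hence
\[
|W_\ve(x)-W_\ve(x')|\le C_\kappa(|x-x'|+\ve),\qquad x,x'\in\Omega_{\kappa\ve}.
\]
By Lemma~\ref{l:bdry} with $\phi_\ve=0$, the nonnegative function $W_\ve$
vanishes somewhere in $\Omega_{\kappa\ve}$ when $\kappa$ is small. The
Arzel\`a--Ascoli argument now applies.
\end{proof}

\section{Passage to the effective problem}

\begin{lem}\label{l:corr}
Fix $p\in\R^N$ and $x_0\in\overline\Omega$, and set $\delta=\ve^{1-\alpha}$.
There are periodic $C^2$ functions $\theta_\ve$ such that
$|\theta_\ve|+|\nabla\theta_\ve|+\delta|D^2\theta_\ve|\le C$ and, uniformly in
$y$,
\begin{equation}\label{corr}
-\delta\,a(x_0,y):D^2\theta_\ve+H(p+\nabla\theta_\ve,x_0,y)\to\Hb(p,x_0).
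\end{equation}
\end{lem}

\begin{proof}
If $\alpha>1$, then $\delta\to\infty$. By the Fredholm alternative and the
definition of $\Hb$, the equation $a:D^2\theta=H(p,x_0,y)-\Hb(p,x_0)$ has a
periodic $C^2$ solution. We take $\theta_\ve=\theta/\delta$.

If $\alpha\le1$, then $\delta\le1$. Let $\mu_\delta$ and $\vartheta>0$,
$\vartheta(0)=1$, be the first periodic eigenpair of
\[
\delta^2a:D^2+\delta(b-2ap)\cdot\nabla+H(p,x_0,y).
\]
Evaluation at the extrema of $\vartheta$ gives
$|\mu_\delta|\le\max_y|H(p,x_0,y)|$. In the variable $y/\delta$ the equation for
$\vartheta$ is uniformly elliptic, and its coefficients are bounded in $C^1$
uniformly in $\delta$. The interior Schauder estimate and Harnack's inequality in
unit balls therefore give
\[
\delta|\nabla\vartheta|+\delta^2|D^2\vartheta|\le C\vartheta .
\]
So $\theta_\ve=-\delta\log\vartheta$ obeys the required bounds, and it makes the
left side of \eqref{corr} equal to $\mu_\delta$. For $\alpha=1$ this number is
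$\Hb(p,x_0)$. For $\alpha<1$ we have $\delta\to0$. By stability of viscosity
solutions, each limit point $(\theta,\mu)$ of the precompact family
$(\theta_\ve,\mu_\delta)$ solves $H(p+\nabla\theta,x_0,y)=\mu$. Hence
$\mu_\delta\to\Hb(p,x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Take a subsequence along which \eqref{conv} holds and $\lambda_\ve\to\lambda$.
Given $\phi\in C^2(\overline\Omega)$ and $x_0\in\overline\Omega$, apply
Lemma~\ref{l:corr} with $p=\nabla\phi(x_0)$ and put
$\phi_\ve=\phi+\ve^\alpha\theta_\ve(x/\ve^\alpha)$. Then $\phi_\ve\to\phi$
uniformly, $|\nabla\phi_\ve|+\ve|D^2\phi_\ve|\le C$, and uniformly in $x$
\begin{equation}\label{Fphi}
F_\ve[\phi_\ve](x)=\Hb(\nabla\phi(x_0),x_0)+O(|x-x_0|)+o(1).
\end{equation}

Suppose that $x_0$ is the only minimum point of $W-\phi$ in $\overline\Omega$,
and let $x_\ve$ minimize $W_\ve-\phi_\ve$. Lemma~\ref{l:bdry} gives
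$x_\ve\in\Omega_{\kappa\ve}$, so $x_\ve\to x_0$ by \eqref{conv}. As
$F_\ve[\phi_\ve](x_\ve)\ge\lambda_\ve$, formula \eqref{Fphi} yields
$\Hb(\nabla\phi(x_0),x_0)\ge\lambda$. If instead $x_0\in\Omega$ is a strict local
maximum point of $W-\phi$, then $W_\ve-\phi_\ve$ has local maximum points tending
to $x_0$, and we get the opposite inequality.

Thus $(\lambda,W)$ solves \eqref{eff}. This problem determines $\lambda$
(see the Appendix), so the whole family $\lambda_\ve$ converges.
\end{proof}

\section{Test functions near a fixed point}\label{s:test}

For the rest of the paper, except the Appendix, we assume the hypotheses of
Theorem~\ref{t2}. Fix $\xi\in\cA$ and write
$\langle f\rangle=\int_Yf(y)\theta^*(\xi,y)\,dy$. If $f$ is periodic and H\"older
continuous, the equation $A_\xi\chi+f=\langle f\rangle$ has a periodic $C^2$
solution. If $f$ is merely continuous, approximation shows that it can be solved
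up to an arbitrarily small uniform error.

Since $\overline b(\xi)=0$, we can choose periodic functions $\chi^k$,
$\chi^{kl}$ and constants $Q^{kl}$ such that, with the coefficients taken at
$x=\xi$,
\[
A_\xi\chi^k+b^k=0,\qquad
A_\xi\chi^{kl}+{\rm sym}\bigl(a^{kl}+2a^{kj}\partial_j\chi^l+b^k\chi^l\bigr)=Q^{kl}.
\]
Here sym denotes symmetrization in $k,l$. The function
$\beta^k(x,y)=A_x\chi^k+b^k(x,y)$ vanishes at $x=\xi$, and $\nabla_x\beta^k$ is
continuous. Put $B^{ik}=\langle\partial_{x_i}\beta^k(\xi,\cdot)\rangle$ and
$J=B^*$. Lemma~\ref{l:taylor} will show that this notation agrees with
\eqref{BQ}.

Given $\eta>0$, choose periodic $\zeta^{ik}\in C^2$ for which
$A_\xi\zeta^{ik}+\partial_{x_i}\beta^k(\xi,\cdot)$ is sufficiently close to
$B^{ik}$, and set
\begin{gather*}
X^k(x,y)=\chi^k(y)+(x-\xi)_i\,\zeta^{ik}(y),\\
\hat b^k=A_xX^k+b^k,\qquad
\hat a^{kl}=A_x\chi^{kl}+{\rm sym}\bigl(a^{kl}+2a^{kj}\partial_{y_j}X^l+b^kX^l\bigr),
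\end{gather*}
now with the coefficients taken at $(x,y)$. Taylor's formula for $\beta^k$ shows
that for $x$ near $\xi$ and all $y$
\begin{equation}\label{hat}
|\hat b-J(x-\xi)|\le\eta|x-\xi|,\qquad|\hat a-Q|\le\eta .
\end{equation}
Constants in $O(\cdot)$ may depend on $\eta$ in the next two proofs.

\begin{lem}\label{l:taylor}
As $(p,x)\to(0,\xi)$,
\begin{equation}\label{taylor}
\Hb(p,x)=Qp\cdot p-J(x-\xi)\cdot p+o\bigl(|p|^2+|p||x-\xi|\bigr).
\end{equation}
The matrices $B$ and $Q$ coincide with those in \eqref{BQ}, and $Q$ is positive
definite.
\end{lem}

\begin{proof}
The operator \eqref{cell} maps $\vartheta=1-p_kX^k+p_kp_l\chi^{kl}$ to
$\hat ap\cdot p-\hat b\cdot p+O(|p|^3)$. By the periodic analogue of
\eqref{touch}, $\Hb(p,x)$ lies between the extreme values in $y$ of this
expression divided by $\vartheta=1+O(|p|)$. Since $\eta$ in \eqref{hat} is
arbitrary, \eqref{taylor} follows. Setting $x=\xi$ identifies $Q$. Dividing by
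$|p|$ and letting $p\to0$ gives $\overline b(x)=J(x-\xi)+o(|x-\xi|)$, which
identifies $B$.

For $\chi=p_k\chi^k$ the identity $\langle A_\xi(\chi^2)\rangle=0$ reads
$\langle\chi\,b\cdot p\rangle=\langle a\nabla\chi\cdot\nabla\chi\rangle$. Hence
$Qp\cdot p=\langle a(p+\nabla\chi)\cdot(p+\nabla\chi)\rangle$. This is positive
for $p\ne0$, because $\int_Y(p+\nabla\chi)\,dy=p$.
\end{proof}

Let $h=\sqrt\ve$ and $x=\xi+hz$. In the variable $z$ the operator
$\ve^{-1}\cL_\ve$ becomes
\[
\cM_\ve=a(x,x/\ve):D_z^2+h^{-1}b(x,x/\ve)\cdot\nabla_z ,
\]
and $w_\ve(z)=u_\ve(\xi+hz)$ satisfies $\cM_\ve w_\ve=\sigma_\ve w_\ve$ with
$\sigma_\ve=\lambda_\ve/\ve$. Put $\omega=1+|z|$ and
$[\psi]=\sum_{j=1}^4\omega^{-j}|D^j\psi|$.

\begin{lem}\label{l:transfer}
For every $\eta>0$ there is $r>0$ with the following property. Each
$\psi\in C^\infty(\R^N)$ is the locally uniform limit of $C^2$ functions
$\psi_\ve$ that satisfy
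\[
|\psi_\ve-\psi|\le\eta[\psi],\qquad
|\cM_\ve\psi_\ve-\cM\psi|\le2\eta\,\omega^2[\psi]
\qquad\text{wherever }h\omega\le r.
\]
\end{lem}

\begin{proof}
Take
$\psi_\ve=\psi+hX^k(x,x/\ve)\partial_k\psi+h^2\chi^{kl}(x/\ve)\partial_{kl}\psi$.
For $h\omega\le r\le1$ we have $\psi_\ve-\psi=O(r[\psi])$. Since
$\cM_\ve X^k=h^{-2}A_xX^k+O(1)$ and $\nabla_zX^k=h^{-1}\nabla_yX^k+O(h)$, the
product rule gives
\[
\cM_\ve\psi_\ve=\hat a:D^2\psi+h^{-1}\hat b\cdot\nabla\psi
+O\bigl(h|D\psi|+h^2|D^2\psi|+h|D^3\psi|+h^2|D^4\psi|\bigr).
\]
By \eqref{hat} the sum of the first two terms differs from $\cM\psi$ by at most
$\eta\omega^2[\psi]$. The remainder is $O(r\omega^2[\psi])$, so it suffices to
take $r$ small.
\end{proof}

\begin{lem}\label{l:gauss}
There are a quadratic form $G\ge\mu|\Pi_s^*z|^2$ with $\mu>0$, a positive
definite quadratic form $P$, a number $R>0$ and an operator
$\cN=Q:D^2+\tilde Jz\cdot\nabla$ such that, with $g=e^{-G}$,
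\begin{equation}\label{key}
(\cM-\sigma(\xi))(gv)=g\,\cN v\quad\text{for all }v\in C^2,
\qquad\cN P=R^2-|z|^2 .
\end{equation}
\end{lem}

\begin{proof}
Choose linear coordinates $z=(z_+,z_-)$ in which $J={\rm diag}(J_+,J_-)$, the
spectra of $J_+$ and $J_-$ lying in the open right and left half-planes. One of
the blocks may be absent. Then $z_+$ represents $\Pi_s^*z$ and
$\sigma(\xi)=-{\rm tr}\,J_+$. Let $Q_+$ be the corresponding diagonal block of
$Q$ in these coordinates, and put
\[
\Sigma=2\int_0^\infty e^{-sJ_+}Q_+e^{-sJ_+^*}\,ds>0,\qquad
G=\tfrac12\Sigma^{-1}z_+\cdot z_+ .
\]
We have $J_+\Sigma+\Sigma J_+^*=2Q_+$. It follows that
\[
Q\nabla G\cdot\nabla G=Jz\cdot\nabla G,\qquad
J_+-2Q_+\Sigma^{-1}=-\Sigma J_+^*\Sigma^{-1}.
\]
The trace of the second identity gives $Q:D^2G={\rm tr}\,J_+$. Thus
$\cM g=\sigma(\xi)g$, and the first part of \eqref{key} holds with
$\tilde Jz=Jz-2Q\nabla G$. The matrix $\tilde J$ is block triangular with
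diagonal blocks $-\Sigma J_+^*\Sigma^{-1}$ and $J_-$, so its spectrum lies in the
open left half-plane. Return to the original coordinates and set
$P(z)=\int_0^\infty|e^{s\tilde J}z|^2ds$. Then
$\tilde Jz\cdot\nabla P=-|z|^2$, and we take $R^2=Q:D^2P$.
\end{proof}

\section{Lower bound for the eigenvalue}

Let $\xi\in\cA$ and $v=1-tP$, where $t>0$ is so small that $v\ge1/2$ for
$|z|\le R$. Considering $|z|\le R$ and $|z|>R$ separately, we see that
\[
\cN v=t(|z|^2-R^2)>-3tR^2v\qquad\text{on the compact set }\{v\ge0\}.
\]
This strict inequality persists on a slightly larger closed ellipsoid $E$, on
whose boundary $v<0$. Apply Lemma~\ref{l:transfer} to $\psi=gv$ with $\eta$
small. By \eqref{key}, for small $\ve$,
\[
\cM_\ve\psi_\ve>(\sigma(\xi)-3tR^2)\psi_\ve\ \text{ in }E,\qquad
\psi_\ve<0\ \text{ on }\partial E,\qquad\psi_\ve(0)>0 .
\]
So $\psi_\ve/w_\ve$ has a positive maximum inside $E$, and \eqref{touch} gives
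$\sigma_\ve>\sigma(\xi)-3tR^2$. Since $t$ and $\xi$ are arbitrary,
\begin{equation}\label{lower}
\liminf_{\ve\to0}\sigma_\ve\ge\overline\sigma .
\end{equation}

\section{Upper bound for the eigenvalue and selection of the limit}\label{s:upper}

For $\xi\in\cA$ consider now $\Phi_t=G-tP$ and $\psi=e^{-\Phi_t}=ge^{tP}$. By
\eqref{key}, for small $t>0$,
\begin{equation}\label{super}
\frac{\cM\psi}{\psi}=\sigma(\xi)+t(R^2-|z|^2)+t^2Q\nabla P\cdot\nabla P
\le\sigma(\xi)+tR^2-\frac t2|z|^2 .
\end{equation}

\begin{lem}\label{l:dist}
For each small $t>0$ we have $\dH(x,\xi)>\Phi_t(x-\xi)$ in a punctured
neighbourhood of $\xi$.
\end{lem}

\begin{proof}
As $\Phi_{t/2}>\Phi_t$ away from the origin, it is enough to prove the non-strict
inequality. The quadratic part of \eqref{super} reads
$Q\nabla\Phi_t\cdot\nabla\Phi_t-Jz\cdot\nabla\Phi_t\le-t|z|^2/2$. By
\eqref{taylor}, $\Hb(\nabla\Phi_t(x-\xi),x)\le0$ in a small closed ball
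$U\subset\Omega$ centred at $\xi$. We may assume $U\cap\cA=\{\xi\}$. Then
\[
s=\min_{x'\in\partial U}\{\dH(x',\xi)+\dH(\xi,x')\}>0.
\]
Indeed, otherwise the triangle inequality would give
$\dH(\cdot,x')=\dH(\cdot,\xi)$, and hence $x'\in\cA$, for some
$x'\in\partial U$.

Let $\gamma$ be a curve from $\xi$ to $x$. If it stays in $U$, its action is at
least $\Phi_t(x-\xi)$, because
$\overline L(\dot\gamma,\gamma)\ge\nabla\Phi_t(\gamma-\xi)\cdot\dot\gamma$. If it
passes through $x'\in\partial U$, its action is at least
$\dH(x',\xi)+\dH(x,x')\ge s-\dH(\xi,x)$, which exceeds $\Phi_t(x-\xi)$ for $x$
close to $\xi$. Now use \eqref{action}.
\end{proof}

Take a subsequence as in Lemma~\ref{l:comp}. Its limit $W$ satisfies
\eqref{repr}. Let $\cA_0$ be a minimal subset of $\cA$ that can replace $\cA$ in
this formula, and let $\xi\in\cA_0$. Then $W(\xi)<W(\xi')+\dH(\xi,\xi')$ for all
other $\xi'\in\cA_0$, since in the case of equality the triangle inequality would
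allow us to discard $\xi$. By continuity and Lemma~\ref{l:dist},
\begin{equation}\label{strict}
W(x)-W(\xi)=\dH(x,\xi)>\Phi_t(x-\xi)\qquad\text{for }x\ne\xi\text{ close to }\xi.
\end{equation}

Fix a small $t>0$. The function $\psi=e^{-\Phi_t}$ satisfies $[\psi]\le C\psi$
and $|\cM\psi|\le C\omega^2\psi$. For $\eta$ small compared with $t$,
Lemma~\ref{l:transfer} and \eqref{super} therefore give
\[
\frac12\le\frac{\psi_\ve}{\psi}\le2,\qquad
\frac{\cM_\ve\psi_\ve}{\psi_\ve}\le\frac{\cM\psi}{\psi}+C\eta\omega^2
\le\sigma(\xi)+2tR^2-\frac t4|z|^2
\]
in a ball $|x-\xi|\le r_1$ independent of $\ve$. Decrease $r_1$ so that
\eqref{strict} also holds there. In this ball
$\ve\log(\psi_\ve/w_\ve)\to W(x)-\Phi_t(x-\xi)$ uniformly in $x$, and the limit
is larger on the boundary than at the centre. Hence the minimum of
$\psi_\ve/w_\ve$ over $\{|z|\le r_1/h\}$ is attained at an interior point
$z_\ve$, and \eqref{touch} yields
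\begin{equation}\label{upper}
\sigma_\ve\le\sigma(\xi)+2tR^2-\frac t4|z_\ve|^2 .
\end{equation}

Let $\ve\to0$ and then $t\to0$, and compare with \eqref{lower}. We find that
$\sigma_\ve\to\overline\sigma$ along the subsequence, and that
$\sigma(\xi)=\overline\sigma$ for every $\xi\in\cA_0$. Every sequence contains
such a subsequence, so $\lambda_\ve=\ve\overline\sigma+o(\ve)$.

If $\overline\xi$ is the only maximum point of $\sigma$, then
$\cA_0=\{\overline\xi\}$, that is,
$W=W(\overline\xi)+\dH(\cdot,\overline\xi)$. Since $\dH\ge0$ and $\min W=0$, we
have $W(\overline\xi)=0$. The limit thus does not depend on the subsequence. It
is the maximal solution vanishing at $\overline\xi$ by the definition of $\dH$.
This proves (i).

\section{Profile of the eigenfunction}

It remains to prove (ii), so let $\xi=\overline\xi$.

\begin{lem}\label{l:liouville}
Every nonnegative solution $w\in C^2(\R^N)$ of $\cM w=\sigma(\xi)w$ is a multiple
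of $g$.
\end{lem}

\begin{proof}
The function $v=w/g\ge0$ satisfies $\cN v=0$. For $t>0$ the function $v+tP$
attains its minimum, and at that point $0\le\cN(v+tP)=t(R^2-|z|^2)$. Therefore
$v+tP\ge\min_{|z|\le R}v$ in $\R^N$. Letting $t\to0$ shows that $v$ attains its
infimum. By the strong maximum principle it is constant.
\end{proof}

Let $U_r(z)$ be the ball of radius $r$ about $z$. The interior estimate of
Avellaneda and Lin (\cite{AL}; see also \cite[Section 3.1]{Sh}) states the
following. If $q$ is a periodic, H\"older continuous, uniformly elliptic matrix,
not necessarily symmetric, and ${\rm div}(q(\cdot/h)\nabla v)=f$ in $U_r(z)$,
then
\begin{equation}\label{AL}
\sup_{U_{r/2}(z)}|\nabla v|\le
C\Bigl(r^{-1}\sup_{U_r(z)}|v|+r\sup_{U_r(z)}|f|\Bigr),
\end{equation}
with $C$ independent of $h$, $r$ and $z$.

At $x=\xi$ the periodic field $\theta^*b-{\rm div}_y(\theta^*a)$ is divergence
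free and has mean $\overline b(\xi)=0$. It is therefore the divergence of a
skew-symmetric periodic matrix $T$, and
$\theta^*A_\xi={\rm div}((\theta^*a+T)\nabla\,\cdot\,)$. Both $\theta^*$ and $T$
are H\"older continuous; see \cite[Section 2]{JZ} for this standard
transformation with $C^1$ coefficients. Hence \eqref{AL} holds with
$f=\cM_\ve^0v$, where $\cM^0_\ve$ is $\cM_\ve$ with the slow argument of the
coefficients frozen at $\xi$.

\begin{lem}\label{l:lip}
If solutions $v_\ve$ of $\cM_\ve v_\ve=\sigma_\ve v_\ve$ are bounded on each ball
uniformly as $\ve\to0$, then so are their gradients.
\end{lem}

\begin{proof}
Fix $\ell\ge1$, on which the constants below may depend, and put
$e=|\nabla v_\ve|+h|D^2v_\ve|$. Freezing changes $a$ and $b$ by $O(h)$ in
$U_{\ell+1}(0)$, so $|\cM^0_\ve v_\ve|\le C(1+e)$ there. For $|z|\le\ell$,
Schauder's estimate for $y\mapsto v_\ve(z+hy)-v_\ve(z)$ in the unit ball gives
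\[
e(z)\le C\bigl(h^{-1}\operatorname*{osc}_{U_h(z)}v_\ve+h\bigr).
\]
Bound the oscillation by means of \eqref{AL} if $r\ge2h$, and by a constant if
$r<2h$. In both cases
\[
e(z)\le\frac Cr+Cr\sup_{U_r(z)}e,\qquad|z|\le\ell,\quad0<r\le1 .
\]
Let $S=\max_{|z|\le\ell}(\ell-|z|)e(z)$. Choosing $r=\tau(\ell-|z|)$ with
$0<\tau\le1/(2\ell)$, we obtain $S\le C/\tau+2C\ell\tau S$. For a small fixed
$\tau$ this bounds $S$.
\end{proof}

By (i) the argument of Section~\ref{s:upper} applies to the whole family
$\ve\to0$. Fix one value of $t$ in it. The points $z_\ve$ are bounded, by
\eqref{lower} and \eqref{upper}. By their definition the functions
$v_\ve=w_\ve/w_\ve(z_\ve)$ satisfy
\[
v_\ve(z_\ve)=1,\qquad0<v_\ve\le\psi_\ve/\psi_\ve(z_\ve)\le Ce^{-\Phi_t}
\quad\text{for }|z|\le r_1/h .
\]
By Lemma~\ref{l:lip} they are precompact for locally uniform convergence. Each
limit $w$ is locally Lipschitz, nonnegative and not identically zero.

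Let $\varphi$ be smooth and let $w-\varphi$ have a strict local maximum at $z_0$.
With $\varphi_\ve$ from Lemma~\ref{l:transfer}, the difference
$v_\ve-\varphi_\ve$ has local maximum points tending to $z_0$, and
$\sigma_\ve v_\ve\le\cM_\ve\varphi_\ve$ at these points. Letting $\ve\to0$ and
then $\eta\to0$ gives $\overline\sigma w(z_0)\le\cM\varphi(z_0)$. Minima are
treated in the same way. So $w$ is a viscosity solution of the linear elliptic
equation $\cM w=\overline\sigma w$, and hence a classical one. By
Lemma~\ref{l:liouville} it is a positive multiple of $g$.

Consequently $w_\ve/w_\ve(0)=v_\ve/v_\ve(0)\to g$ locally uniformly. The gradient
bound gives weak convergence in $H^1_{\rm loc}$. Uniqueness of $u=g$ is
Lemma~\ref{l:liouville}, and the growth condition follows from
$G\ge\mu|\Pi_s^*z|^2$. This finishes the proof of Theorem~\ref{t2}.
\hfill$\square$

\appendix
\section{Appendix. The effective Hamiltonian and its additive eigenvalue}

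For a periodic $\theta\in C^2$ put
$I_\theta=-\delta a:D^2\theta+H(p+\nabla\theta,x,y)$, where $0<\delta\le1$.
Evaluation at the extrema of the difference between $\theta$ and the corrector
from Lemma~\ref{l:corr} shows that
\[
\mu_\delta(p,x)=\min_\theta\max_yI_\theta=\max_\theta\min_yI_\theta .
\]
The first formula gives convexity in $p$, since $I_\theta$ is jointly convex in
$(p,\theta)$. The second, with $\theta=0$, gives
$\mu_\delta\ge\frac m2|p|^2-C$. Inserting in both the corrector of a nearby point
$(p',x')$ shows that $\mu_\delta$ is locally Lipschitz, uniformly in $\delta$.
These properties pass to $\Hb$ when $\alpha\le1$. For $\alpha>1$ the same two
formulas hold for $\Hb$ with $I_\theta=-a:D^2\theta+H(p,x,y)$, and they have the
same consequences.

Now let $(\lambda,W)$ and $(\lambda',V)$ solve \eqref{eff}. By coercivity
$\nabla V$ is bounded, and $\Hb(\nabla V,x)\le\lambda'$ almost everywhere. Let
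$n$ be a smooth vector field pointing strictly inward on $\partial\Omega$. For
small $s>0$ the map $x\mapsto x+sn(x)$ sends $\overline\Omega$ into $\Omega$.
Mollify $V$ at a scale much smaller than $s$ and compose it with this map. By
Jensen's inequality and continuity of $\Hb$, the resulting function
$\phi\in C^2(\overline\Omega)$ satisfies $\Hb(\nabla\phi,x)\le\lambda'+o(1)$
uniformly as $s\to0$. At a minimum point of $W-\phi$ we get
$\lambda\le\lambda'+o(1)$. By symmetry, $\lambda=\lambda'$.

\end{document}
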